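\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\dv}{\operatorname{div}_h}
\newcommand{\cu}{\operatorname{curl}_h}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Symmetric Second Order Schemes With the Standard Stencil\\
For Elliptic Interface Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the standard $(2d+1)$-point scheme on a Cartesian grid can solve elliptic interface problems with second order accuracy, for every curved $C^2$ interface, every contrast and every dimension $d\ge2$. Only the scalar coefficients on the edges within a bounded number of cells of the interface are changed. They are positive, and they are explicit functions of the distance to the interface and of its normal. Hence the matrix is a symmetric M-matrix, with no penalty terms and no additional unknowns. After a local extrapolation next to the interface, the error is $O(h^2)$ in every $L^q$ with $q<\infty$ and $O(h^2|\log h|)$ in the maximum norm, and the error of the gradient is uniformly $O(h)$. Furthermore, we show why averaging does not achieve this. A translation invariant local rule whose coefficients stay between the two material values is at best first order in general, whereas an arbitrarily small excursion from this range is enough for second order.
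\end{abstract}

\section{Introduction}

We study the diffusion problem
\begin{align}
-\nabla\cdot(\beta\nabla u)&=f \quad\text{in }\Omega^-\cup\Omega^+,\label{pde}\\
u&=g\quad\text{on }\partial\Omega,
\end{align}
in a box $\Omega\subset\mathbb R^d$, $d\ge2$, which a closed hypersurface $\Gamma$ divides into two materials $\Omega^-$ and $\Omega^+$. The coefficient $\beta$ takes the constant value $\beta^\pm>0$ in $\Omega^\pm$, and the two materials are coupled through
\begin{equation}\label{jump}
[u]_\Gamma=0,\qquad [\beta\nabla u\cdot n]_\Gamma=0,
\end{equation}
where $n$ is the unit normal pointing into $\Omega^+$.

Immersed finite element (IFE) methods \cite{LiLinWu} aim to solve this problem on a Cartesian mesh, with optimal accuracy, through a linear system as simple as that of a problem without an interface. Guo, Lin and Zhang \cite{GLZ} proved optimal approximation for nonconforming IFE spaces with integral degrees of freedom, and one of their motives was to dispense with penalty terms. Ji, Wang, Chen and Li \cite{Ji} later found that these methods need not converge optimally without such terms. The known remedies give up part of the simplicity. Terms on interface edges enlarge the stencil \cite{LLZ,Ji}, as do the discontinuous Galerkin terms in recent high order methods \cite{LMZ}, and the Petrov--Galerkin method of \cite{HouLiu} is not symmetric.

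Finite differences face the same choice. The immersed interface method \cite{LeVequeLi} and its monotone version \cite{LiIto} use larger, nonsymmetric stencils. The symmetric methods of \cite{Bedrossian} and \cite{Guittet} add unknowns and move grid points, respectively. Tensor averages of $\beta$ \cite{Moskow,Farjadpour} couple different coordinate directions, and the symmetric versions tested in \cite{WBC} are ultimately first order. The ghost fluid method \cite{LFK} keeps the standard symmetric stencil and converges \cite{LiuSideris}, but it is a first order method.

The present article asks whether anything has to be given up. The simplest scheme available is
\begin{equation}\label{scheme}
-\sum_{k=1}^d D_k\big(c\,D_ku_h\big)=\bar f\ \text{ at interior nodes},\qquad u_h=g\ \text{ at boundary nodes},
\end{equation}
where $D_k$ is the two-point difference, $\bar f$ is the cell average of $f$, and $c$ is one positive number on each edge. In one dimension, Tikhonov and Samarskii \cite{TS} showed that harmonic averages of $\beta$ make \eqref{scheme} second order. We are not aware of any choice of $c$ known to do this for curved interfaces. We construct one in every dimension (Theorems \ref{thm:main} and \ref{thm:rec}). It does not depend on $f$ or $g$, and it equals $\beta$ outside a layer of width $O(h)$. Some of its values lie outside the interval between $\beta^-$ and $\beta^+$, by an amount that may be prescribed as small as one likes. Theorem \ref{thm:lower} shows that this feature is necessary.

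Two obstacles have to be overcome. First, the grid meets $\Gamma$ in an irregular pattern, and the response of the lattice to this pattern is in general neither local nor explicit. We observe that it is both when only \emph{one} of the $d$ directional coefficients changes its value. We therefore switch the directions one at a time, in separate sublayers. Second, the anisotropic sublayers cause an $O(h)$ error of their own. We cancel it for all normals and all solutions at once, using the fact that the lamination formula becomes multi-affine after its denominator is cleared. As a result, for a flat interface every linear IFE function solves \eqref{scheme} exactly, after a correction confined to the layer.

Several ingredients are borrowed. Lamination formulas are classical \cite{Backus}. The cancellation of first order errors of a thin layer by moment conditions comes from phase field modelling \cite{Almgren,Nicoli}. Differences of primitives of the Heaviside function were used for quadrature by Towers \cite{Towers}. Skew-symmetric flux potentials are a standard device of homogenization \cite{JKO}, and our gradient estimate follows the compactness method of Avellaneda and Lin \cite{AL}.

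The sections are arranged as follows. Section 2 fixes notation and hypotheses. Section 3 builds the layer for a flat interface and proves the exact identities that it satisfies. Section 4 defines the coefficients for a curved interface and establishes consistency and pointwise stability. Section 5 contains the error bounds and the lower bound for averaging rules. Section 6 writes out an example.

\section{Preliminaries}

Let $\Omega=(0,1)^d$ and $\beta^-\ne\beta^+$. We make two hypotheses.
\begin{itemize}
\item[\textbf{(H1)}] $\Gamma\subset\Omega$ is a compact $C^2$ hypersurface without boundary, with $\Omega^-$ on one side and $\Omega^+$ on the other.
\item[\textbf{(H2)}] The solution satisfies $u^\pm:=u|_{\Omega^\pm}\in C^3(\overline{\Omega^\pm})$. We write $\|u\|_*$ for the larger of the two $C^3$ norms.
\end{itemize}
Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega^+$. In a fixed tubular neighborhood of $\Gamma$, the function $\rho$ is $C^2$, and $n=\nabla\rho$ and the nearest point map $\pi$ are Lipschitz. Constants $C$, and the constants in $O(\cdot)$, depend only on $d$, $\Gamma$, $\beta^\pm$ and the parameter $\varepsilon$ of Section 3. The mesh size $h$, with $1/h\in\mathbb N$, is smaller than a constant with the same dependence. Nothing is assumed about how $\Gamma$ cuts the cells.

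The nodes are the points of $h\mathbb Z^d\cap\overline\Omega$. We use the edges that have at least one interior endpoint, and identify an edge with its midpoint. Put
\[
D_kv(x)=h^{-1}\big(v(x+\tfrac h2e_k)-v(x-\tfrac h2e_k)\big).
\]
If $F$ is a function on edges, $F_k$ is its restriction to the edges parallel to $e_k$. We set
\[
(Dv)_k=D_kv,\qquad \dv F=\sum_kD_kF_k,\qquad \mathcal A_hv=-\dv(cDv).
\]
The inner product $(\cdot,\cdot)_h$ is $h^d$ times the sum over edges or over interior nodes, and $\|\cdot\|_h$ is its norm. Thus $(-\dv F,v)_h=(F,Dv)_h$ if $v=0$ on $\partial\Omega$. For $c>0$ the operator $\mathcal A_h$ is a symmetric positive definite M-matrix.

Scheme \eqref{scheme} is also a finite element scheme. Each simplex of the standard Cartesian (Kuhn) triangulation has one edge parallel to each axis. If the values of $c$ on these edges are taken as a diagonal coefficient on the simplex, the usual conforming $P_1$ stiffness matrix is $h^d\mathcal A_h$.

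For a function $\Lambda$ with values in the skew-symmetric matrices, let $(\cu\Lambda)_k=\sum_lD_l\Lambda_{kl}$. Differences commute, so
\begin{equation}\label{divcurl}
\dv\cu\Lambda=0 .
\end{equation}
Let $Y=[-\frac12,\frac12]^d$ and $Y_k=\{y\in Y:y_k=0\}$. At a node $x$, $\bar f(x)$ is the mean of $f$ over $x+hY$. On an edge $x$ parallel to $e_k$, let $\bar q_k(x)$ be the mean of $\beta\partial_ku$ over the face $x+hY_k$. (Almost everywhere on the intersection of this face with $\Gamma$ we have $n=\pm e_k$, so the two traces agree there.) By \eqref{pde}, \eqref{jump} and the divergence theorem,
\begin{equation}\label{cons}
-\dv\bar q=\bar f .
\end{equation}

For $R\ge h$ put $\av F_{z,R}=(R^{-d}h^d\sum|F|^2)^{1/2}$. The sum is over the edges with an endpoint in the ball $B_R(z)$, or over the nodes in that ball if $F$ is a nodal function. We use three standard facts, valid when $c$ is bounded above and below by positive constants.
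\begin{itemize}
\item[(a)] If $v$ vanishes outside a set $\mathcal N$ of interior nodes and $\mathcal A_hv=-\dv F$ on $\mathcal N$, then $\|Dv\|_h\le C\|F\|_h$, where only the edges touching $\mathcal N$ are counted.
\item[(b)] If $\mathcal A_hv=-\dv F$ in $B_{2R}(z)\subset\Omega$ and $R\ge4h$, then for every constant $b$,
\[
\av{Dv}_{z,R}\le CR^{-1}\av{v-b}_{z,2R}+C\av F_{z,2R}.
\]
\item[(c)] If $x$ is an edge and $\sum_kD_k^2v=0$ in $B_R(x)$, then $|Dv(x)|\le C\av{Dv}_{x,R}$.
\end{itemize}
Facts (a) and (b) follow by testing with $v$, and with $v-b$ times the square of a cutoff function. Fact (c) is the interior estimate for discrete harmonic functions \cite{TW}.

\section{Lattice Laminates on a Flat Interface}

In this section $n$ is a fixed unit vector, the mesh size is $1$, and $r$ stands for $n\cdot x$. We first design a continuous laminate that cannot be distinguished from the material $\beta^-$. Then we transfer it to the lattice without error.

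\subsection{Construction of the Laminate}

Fix $\varepsilon\in(0,1]$ such that
\[
\beta^*:=\beta^--\varepsilon(\beta^+-\beta^-)>0 .
\]
Let $I$ be the closed interval with endpoints $\beta^*$ and $\beta^+$. It contains $\beta^-$. Put $\alpha=\min I$. We identify vectors $a\in I^d$ with diagonal matrices.

Let $v^j$ be the vector whose first $j$ entries are $\beta^+$ and whose other entries are $\beta^-$. Let $\hat v^j$ be $v^{j-1}$ with its $j$-th entry replaced by $\beta^*$. With $m=2d-1$, define
\[
(a^0,a^1,\dots,a^m)=(v^0,\hat v^1,v^1,\hat v^2,v^2,\dots,\hat v^{d-1},v^{d-1},v^d).
\]
This path leads from $\beta^-$ to $\beta^+$, and each step changes one entry. We write
\[
a^i-a^{i-1}=\tau_i\,e_{j(i)} .
\]
The intermediate states receive the weights
\[
\mu_{2j-1}=(1+1/\varepsilon)^{d-j}-1\ge1,\qquad \mu_{2j}=1,\qquad 1\le j\le d-1 .
\]

\begin{lemma}\label{lem:affine}
If $F(a)$ is affine in each entry of $a$ separately and $F(a^0)=0$, then $\sum_{i=1}^{m-1}\mu_iF(a^i)=0$.
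\end{lemma}
\begin{proof}
Since $\beta^*=(1+\varepsilon)\beta^--\varepsilon\beta^+$, we have $F(\hat v^j)=(1+\varepsilon)F(v^{j-1})-\varepsilon F(v^j)$. Let $\lambda=1+1/\varepsilon$. After substitution, the coefficient of $F(v^j)$ for $1\le j\le d-1$ is
\[
1-\varepsilon(\lambda^{d-j}-1)+(1+\varepsilon)(\lambda^{d-j-1}-1)=0 .
\]
Only a multiple of $F(v^0)=0$ remains.
\end{proof}

Let $S(a)=\sum_ka_kn_k^2$ and $S_i=S(a^i)\ge\alpha$. Define breakpoints $r_1<\dots<r_m$, depending smoothly on $n$, by
\begin{equation}\label{breaks}
r_m=0,\qquad r_{i+1}-r_i=2\mu_iS_i/\alpha\ \ge2 .
\end{equation}
The laminate has coefficient $a^i$ for $r_i<r<r_{i+1}$, where $r_0=-\infty$ and $r_{m+1}=\infty$. A piecewise linear solution with gradient $\xi\in\mathbb R^d$ for $r<r_1$ has, in a layer with coefficient $a$, the gradient and flux
\[
\xi(a)=\xi+\frac{n\cdot(a^0-a)\xi}{S(a)}\,n,\qquad \sigma(a)=a\,\xi(a).
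\]
Indeed, $\xi(a)-\xi$ is parallel to $n$, and $n\cdot\sigma(a)$ does not depend on $a$. Write $\xi^i=\xi(a^i)$ and $\sigma^i=\sigma(a^i)$. The two properties just stated give
\begin{equation}\label{steps}
\xi^i-\xi^{i-1}=\gamma_i\,n_{j(i)}\,n,\qquad \gamma_i:=-\tau_i\,\xi^{i-1}_{j(i)}/S_i ,
\end{equation}
and
\[
\xi^m=\xi+Pn,\qquad P=(\beta^-/\beta^+-1)\,n\cdot\xi .
\]
Note that, up to a constant, $\xi\cdot x+Pr_+$ is the general linear IFE function for the interface $r=0$.

\begin{lemma}\label{lem:invisible}
For all $n$ and $\xi$,
\[
\sum_{i=1}^mr_i(\xi^i-\xi^{i-1})=0,\qquad \sum_{i=1}^mr_i(\sigma^i-\sigma^{i-1})=0 .
\]
\end{lemma}
\begin{proof}
The function
\[
S(a)\xi_k(a)=\xi_k\sum_la_ln_l^2+n_k\,(n\cdot a^0\xi)-n_k\sum_la_ln_l\xi_l
\]
is affine in $a$, and the terms containing $a_k$ cancel. Hence $S(a)\sigma_k(a)=a_kS(a)\xi_k(a)$ is affine in each entry separately. So Lemma \ref{lem:affine} applies to $S(a)(\xi(a)-\xi^0)$ and to $S(a)(\sigma(a)-\sigma^0)$. Summation by parts and \eqref{breaks} give
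\[
\sum_{i=1}^mr_i(\xi^i-\xi^{i-1})=-\frac2\alpha\sum_{i=1}^{m-1}\mu_iS_i(\xi^i-\xi^0)=0,
\]
and the same computation applies to $\sigma$.
\end{proof}

\subsection{Exact Solutions on the Lattice}

On functions of $r$, the difference $D_k$ acts as
\[
\delta_k\phi(r)=\phi(r+n_k/2)-\phi(r-n_k/2).
\]
Let $H_i(r)=\frac12(r-r_i)_+^2$. Then
\begin{equation}\label{H}
\delta_k\delta_lH_i=\begin{cases}0,&r\le r_i-1,\\ n_kn_l,&r\ge r_i+1,\end{cases}
\qquad\text{and}\qquad 0\le\delta_k^2H_i\le n_k^2 .
\end{equation}
We define the coefficient $c_k(r,n)$ of an edge parallel to $e_k$ as follows. For $r<r_1-1$, put $c_k=\beta^-$. For $r_i-1\le r<r_{i+1}-1$, $1\le i\le m$, and with $j=j(i)$, put
\begin{equation}\label{profile}
c_k=a^i_k\quad(k\ne j),\qquad
c_j=\frac{a_j^{i-1}S_i+\tau_i\sum_{k\ne j}a^i_k\,\delta_k^2H_i(r)}{S_i-\tau_i\,\delta_j^2H_i(r)} .
\end{equation}

\begin{lemma}\label{lem:range}
All values $c_k(r,n)$ lie in $I$. Moreover, $c_k=a_k^i$ for $r_i+1\le r\le r_{i+1}-1$. In particular, $c_k=\beta^+$ for $r\ge1$.
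\end{lemma}
\begin{proof}
We have $S_i-S_{i-1}=\tau_in_j^2$. By \eqref{H}, the numerator in \eqref{profile} lies between $a_j^{i-1}S_i$ and $a_j^iS_{i-1}$, and the denominator lies between $S_i$ and $S_{i-1}$. Both take the second value when $r\ge r_i+1$. This proves the second statement, the right endpoint being covered by the first case of \eqref{H}.

The quotient lies in the convex hull of the four numbers
\[
a_j^{i-1},\qquad a_j^i,\qquad a_j^{i-1}S_i/S_{i-1},\qquad a_j^iS_{i-1}/S_i .
\]
Since $S_i/S_{i-1}$ lies between $1$ and $a_j^i/a_j^{i-1}$, all four lie between $a_j^{i-1}$ and $a_j^i$.
\end{proof}

Define a scalar function $\Upsilon$ and a skew-symmetric matrix function $A=\sum_{i=1}^mA^i$ by
\[
\Upsilon=\sum_{i=1}^m\gamma_i\,\delta_{j(i)}H_i,\qquad
A^i_{k,j(i)}=-A^i_{j(i),k}=\gamma_i\,a^i_k\,\delta_kH_i\quad(k\ne j(i)),
\]
all other entries of $A^i$ being zero. For $r\ge r_i+\frac12$ we have $\delta_kH_i=n_k(r-r_i)$. Therefore $A^i=(r-r_i)Q^i$ there, with a constant skew-symmetric matrix $Q^i$.

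The next identity says that $\xi\cdot x+\Upsilon(n\cdot x)$ solves the homogeneous lattice equation exactly.

\begin{lemma}\label{lem:exact}
We have $Q^in=\sigma^i-\sigma^{i-1}$ and, for all $r$ and $k$,
\begin{equation}\label{exact}
c_k\,(\xi_k+\delta_k\Upsilon)=\sigma_k^0+\sum_l\delta_lA_{kl}.
\end{equation}
\end{lemma}
\begin{proof}
For $r<r_1-1$ both sides equal $\beta^-\xi_k$. Let $r_i-1\le r\le r_{i+1}-1$ and $j=j(i)$. Formula \eqref{profile} is valid on this closed interval by Lemma \ref{lem:range}. By \eqref{steps} and \eqref{H},
\[
\xi_k+\delta_k\Upsilon=\xi^{i-1}_k+\gamma_i\,\delta_k\delta_jH_i .
\]
For $k\ne j$ we multiply by $c_k=a_k^i=a_k^{i-1}$ and obtain $\sigma_k^{i-1}+\delta_jA^i_{kj}$. For $k=j$ the right side equals $\xi_j^{i-1}(S_i-\tau_i\delta_j^2H_i)/S_i$. Multiplication by $c_j$ cancels the denominator in \eqref{profile} and gives
\[
\sigma_j^{i-1}-\gamma_i\sum_{l\ne j}a_l^i\,\delta_l^2H_i=\sigma_j^{i-1}+\sum_l\delta_lA^i_{jl}.
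\]
Thus, for every $k$,
\begin{equation}\label{one}
c_k(\xi_k+\delta_k\Upsilon)=\sigma_k^{i-1}+\sum_l\delta_lA^i_{kl}.
\end{equation}
At $r=r_i+1$ the left side is $\sigma_k^i$, so $Q^in=\sigma^i-\sigma^{i-1}$. On the present interval, the terms $A^{i'}$ with $i'<i$ therefore contribute $\sigma_k^{i-1}-\sigma_k^0$ to the right side of \eqref{exact}. Those with $i'>i$ contribute nothing. So \eqref{one} is \eqref{exact}.
\end{proof}

We now compare this lattice solution with the linear IFE function. Let
\[
L=d+2+\max_{|n|=1}|r_1(n)|,
\]
and let $\theta_k(r)$ be the fraction of $Y_k$ on which $r+n\cdot y>0$.

\begin{thm}[Patch test]\label{thm:patch}
There are a scalar function $\chi$ and a skew-symmetric matrix function $\Lambda$ of $(r,n,\xi)$, both vanishing for $|r|\ge L-1$, such that $\Upsilon=Pr_++\chi$ and
\begin{equation}\label{patch}
c_k\,(\xi_k+\delta_k\Upsilon)=\sigma_k^0+\theta_k\,(\sigma_k^m-\sigma^0_k)+\sum_l\delta_l\Lambda_{kl}.
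\end{equation}
Each $\Phi\in\{\Upsilon,A,\chi,\Lambda\}$ is linear in $\xi$ and satisfies $|\Phi|\le C(1+|r|)|\xi|$ and
\begin{equation}\label{lip}
|\Phi(r,n,\xi)-\Phi(r',n',\xi)|\le C\big(|r-r'|+(1+|r|)\,|n-n'|\big)|\xi| .
\end{equation}
\end{thm}
\begin{proof}
For $r\le r_1-1$ we have $\Upsilon=0$. For $r\ge1$, \eqref{steps} and Lemma \ref{lem:invisible} give
\[
\Upsilon=\sum_i(r-r_i)\,n\cdot(\xi^i-\xi^{i-1})=Pr .
\]
Hence $\chi:=\Upsilon-Pr_+$ has the stated support.

Put $Q=\sum_iQ^i$ and $Q'=\sum_ir_iQ^i$, so that $A=rQ-Q'$ for $r\ge1$. Lemmas \ref{lem:invisible} and \ref{lem:exact} show that
\[
Qn=\sigma^m-\sigma^0,\qquad Q'n=0 .
\]
For $k\ne l$, let $E_{kl}(r)$ be the mean of $(r+n\cdot y)_+$ over $y\in Y_k\cap Y_l$. Then $\delta_lE_{kl}=n_l\theta_k$. Moreover $E_{kl}=r_+$ for $|r|\ge d$. The tensor
\[
T_{klp}=Q'_{kl}n_p+Q'_{lp}n_k+Q'_{pk}n_l
\]
is totally antisymmetric, and $\sum_pT_{klp}n_p=Q'_{kl}$ because $Q'n=0$. Define $\Lambda_{kk}=0$ and
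\[
\Lambda_{kl}=A_{kl}-Q_{kl}E_{kl}+\sum_pT_{klp}\,\delta_p(r_+)\qquad(k\neq l).
\]
For $r\ge d$ this equals $(rQ_{kl}-Q'_{kl})-rQ_{kl}+Q'_{kl}=0$. For $r\le1-L$ every term vanishes. By antisymmetry, $\sum_{l,p}T_{klp}\delta_l\delta_p(r_+)=0$, and so
\[
\sum_l\delta_l\Lambda_{kl}=\sum_l\delta_lA_{kl}-\theta_k(Qn)_k .
\]
Now \eqref{patch} follows from \eqref{exact}.

Finally, $r_i$ is smooth in $n$, and $\gamma_i,P,Q,Q',T$ are smooth in $n$ and linear in $\xi$. The functions $\delta_kH_i$, $E_{kl}$, $r_+$ and $\delta_p(r_+)$ are $O(1+|r|)$. Their Lipschitz constants are $O(1)$ in $r$ and $O(1+|r|)$ in $n$. This proves the bounds.
\end{proof}

\section{The Coefficients and Their Properties}

We return to the curved interface. On an edge $x$ parallel to $e_k$, define
\begin{equation}\label{c}
c(x)=\begin{cases}c_k\big(\rho(x)/h,\,n(x)\big),&|\rho(x)|\le Lh,\\ \beta(x),&\text{otherwise}.\end{cases}
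\end{equation}
By Lemma \ref{lem:range}, $c\in I$, and the first formula is valid in the whole tubular neighborhood. We call the set $\{|\rho|\le Lh\}$ the \emph{layer}.

\subsection{Consistency}

For $\Phi\in\{\Upsilon,A,\chi,\Lambda\}$ and a Lipschitz vector field $\xi$, put
\[
\Phi^h(y)=h\,\Phi\big(\rho(y)/h,\,n(y),\,\xi(y)\big).
\]
Let $x$ be a point near $\Gamma$ and $r=\rho(x)/h$. Since $\rho$ is $C^2$,
\begin{equation}\label{flat}
\rho(x+hy)/h=r+n(x)\cdot y+O(h),\qquad y\in Y .
\end{equation}
Together with the bounds in Theorem \ref{thm:patch}, this gives
\begin{equation}\label{freeze}
D_l\Phi^h(x)=(\delta_l\Phi)\big(r,n(x),\xi(x)\big)+O\big((h+|\rho(x)|)\,\|\xi\|_{W^{1,\infty}}\big).
\end{equation}

From now on, $\chi^h$ and $\Lambda^h$ are formed with $\xi(y)=\nabla u^-(\pi(y))$ and are extended by zero. The function to which we compare $u_h$ is
\begin{equation}\label{U}
U=u+\chi^h .
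\end{equation}
It equals $u$ outside the layer, and $|U-u|\le Ch\|u\|_*$ in the layer.

\begin{thm}[Consistency]\label{thm:cons}
We have $c\,DU=\bar q+\cu\Lambda^h+F$, where $|F|\le Ch\|u\|_*$ in the layer and $|F|\le Ch^2\|u\|_*$ elsewhere.
\end{thm}
\begin{proof}
Normalize $\|u\|_*=1$, and let $x$ be an edge parallel to $e_k$. If $x$ is outside the layer, then $\chi^h$ and $\Lambda^h$ vanish at all points involved, and the edge and its face lie in one material. Both $cD_ku(x)$ and $\bar q_k(x)$ equal $\beta\partial_ku(x)+O(h^2)$.

Let $x$ be in the layer, and put $z=\pi(x)$, $n=n(x)$, $r=\rho(x)/h$ and $\xi=\nabla u^-(z)$. The jump conditions \eqref{jump} say that $\nabla u^+(z)=\xi^m=\xi+Pn$. Taylor's formula on each side gives
\[
u(y)=u(z)+\xi\cdot(y-z)+P\rho(y)_++O(h^2),\qquad |y-x|\le h .
\]
By \eqref{flat} and \eqref{freeze},
\[
D_kU(x)=\xi_k+P\delta_k(r_+)+\delta_k\chi+O(h)=\xi_k+\delta_k\Upsilon+O(h).
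\]
Hence \eqref{patch} and \eqref{freeze} yield
\begin{equation}\label{cDU}
c\,D_kU(x)=\sigma_k^0+\theta_k(r)(\sigma_k^m-\sigma_k^0)+(\cu\Lambda^h)_k(x)+O(h).
\end{equation}
On the other hand, if $\tilde\theta$ is the fraction of the face $x+hY_k$ that lies in $\Omega^+$, then
\[
\bar q_k(x)=\sigma_k^0+\tilde\theta\,(\sigma_k^m-\sigma_k^0)+O(h).
\]
Put $\nu=(1-n_k^2)^{1/2}$. Since $\sigma^m-\sigma^0$ is orthogonal to $n$, we have $|\sigma_k^m-\sigma_k^0|\le C\nu$. If $\nu>0$, then \eqref{flat} gives
\[
|\tilde\theta-\theta_k(r)|\le\big|\{y\in Y_k:|r+n\cdot y|\le Ch\}\big|\le Ch/\nu .
\]
In all cases $(\tilde\theta-\theta_k)(\sigma_k^m-\sigma_k^0)=O(h)$, and the theorem follows from \eqref{cDU}.
\end{proof}

\subsection{Pointwise Stability}

Fact (a) would turn Theorem \ref{thm:cons} into an error bound of order $h^{3/2}$ only. To reach second order we need pointwise bounds for the Green's function. They rest on the following approximate solutions. For a constant vector $\xi$, let
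\[
V_\xi(y)=\xi\cdot y+\Upsilon^h(y)
\]
in the tubular neighborhood. By \eqref{exact}, \eqref{freeze} and \eqref{divcurl},
\begin{equation}\label{V}
|DV_\xi|\le C|\xi|,\qquad \mathcal A_hV_\xi=-\dv F_\xi,\qquad |F_\xi|\le C(h+|\rho|)|\xi| .
\end{equation}

\begin{lemma}[Gradient estimate]\label{lem:grad}
Let $x$ be an edge and $h\le R\le\sqrt d$. If $v=0$ on $\partial\Omega$ and $\mathcal A_hv=0$ at the interior nodes of $B_R(x)$, then $|Dv(x)|\le C\av{Dv}_{x,R}$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that there are $\vartheta,\eta\in(0,\frac14)$ and $C_0$ with the following property. If $z\in\Gamma$, $h/\eta\le s\le\eta$ and $\mathcal A_hw=0$ in $B_s(z)$, then some $\xi$ satisfies
\begin{equation}\label{decay}
|\xi|\le C_0\av{Dw}_{z,s},\qquad \av{D(w-V_\xi)}_{z,\vartheta s}\le\tfrac12\av{Dw}_{z,s}.
\end{equation}

Consider any sequence of such data with $s\to0$, $h/s\to0$ and $\av{Dw}_{z,s}=1$. Rescale $w$ to $w(z+sy)/s$. After subtracting constants and passing to a subsequence, the normals $n(z)$ converge to some $n$, and the multilinear interpolants of the rescaled functions converge to some $w_\infty$, weakly in $H^1_{\rm loc}(B_1)$ and strongly in $L^2_{\rm loc}(B_1)$. The differences converge weakly to $\nabla w_\infty$, so $\|\nabla w_\infty\|_{L^2(B_1)}\le1$.

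The rescaled layer has width $O(h/s)$. Hence the coefficients converge boundedly almost everywhere to $\beta^\pm$ on $\{\pm n\cdot y>0\}$, and $w_\infty$ is a weak solution of the homogeneous problem with this flat interface. If $y'$ is the mirror image of $y$, the functions $w_\infty(y)-w_\infty(y')$ and $\beta^+w_\infty(y)+\beta^-w_\infty(y')$, defined for $n\cdot y>0$, extend harmonically to $B_1$ by odd and even reflection. So there is $\xi$ with
\[
|\xi|\le C_0,\qquad |w_\infty(y)-w_\infty(0)-\xi\cdot y-P\,(n\cdot y)_+|\le C_0|y|^2\quad\text{in }B_{1/2},
\]
where $C_0$ depends only on $d$ and $\beta^\pm$.

By Theorem \ref{thm:patch}, the rescaled functions $V_\xi$ converge uniformly, up to constants, to $\xi\cdot y+P(n\cdot y)_+$. Apply (b) to $w-V_\xi$ and use \eqref{V}. This gives
\[
\limsup\,\av{D(w-V_\xi)}_{z,\vartheta s}\le C_1\vartheta ,
\]
with $C_1$ independent of $\vartheta$ and of the sequence. Fix $\vartheta<\frac14$ with $C_1\vartheta<\frac12$. If no $\eta$ had the claimed property, a sequence of counterexamples would contradict this bound. We take $\eta$ so small that the balls $B_{2\eta}(z)$, $z\in\Gamma$, lie in $\Omega$ and in the tubular neighborhood.

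\emph{Step 2.} Let $z\in\Gamma$, $h\le s_0\le\eta$ and $\mathcal A_hv=0$ in $B_{s_0}(z)$. We show that
\begin{equation}\label{large}
\av{Dv}_{z,s}\le C\av{Dv}_{z,s_0},\qquad h\le s\le s_0 .
\end{equation}
Put $s_i=\vartheta^is_0$ and $\xi_{(0)}=0$. Given $\xi_{(i)}$, let $X_i=\av{D(v-V_{\xi_{(i)}})}_{z,s_i}$. Write $v-V_{\xi_{(i)}}=w+w'$, where $\mathcal A_hw=0$ in $B_{s_i}(z)$ and $w'$ vanishes outside this ball. By (a) and \eqref{V},
\[
\av{Dw'}_{z,s_i}\le Cs_i|\xi_{(i)}| .
\]
As long as $s_i\ge h/\eta$, apply \eqref{decay} to $w$ and put $\xi_{(i+1)}=\xi_{(i)}+\xi$. Since $V_\xi$ is linear in $\xi$,
\[
X_{i+1}\le\tfrac12X_i+Cs_i|\xi_{(i)}|,\qquad |\xi_{(i+1)}|\le|\xi_{(i)}|+C_0X_i+Cs_i|\xi_{(i)}| .
\]
So $|\xi_{(i)}|+2C_0X_i$ grows at each step by a factor of at most $1+Cs_i$. The product of these factors is bounded, which proves \eqref{large} for the radii $s_i$ reached. Every other $s\in[h,s_0]$ is comparable to a larger one of these radii.

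\emph{Step 3.} At the cost of a constant, assume $R\le\eta$. Let
\[
s=\max\{h,\ \tfrac14\min(R,|\rho(x)|)\}.
\]
Then $|Dv(x)|\le C\av{Dv}_{x,s}$. This is trivial if $s\le(L+1)h$. Otherwise $c$ is constant on the edges touching $B_s(x)$, and we use (c), after odd reflection of $v$ across $\partial\Omega$ if necessary. If $|\rho(x)|\ge R/8$ or $R\le16h$, then $s$ is comparable to $R$ and we are done. In the remaining case, $z=\pi(x)$ satisfies
\[
B_s(x)\subset B_{5s}(z)\subset B_{7R/8}(z)\subset B_R(x),
\]
and \eqref{large} completes the proof.
\end{proof}

\begin{lemma}[Green's function bounds]\label{lem:green}
If $\mathcal A_hv=-\dv F$ at the interior nodes and $v=0$ on $\partial\Omega$, then at edges and nodes $x$, respectively,
\[
|Dv(x)|\le Ch^d\sum_y\frac{|F(y)|}{(h+|x-y|)^{d}},\qquad
|v(x)|\le Ch^d\sum_y\frac{|F(y)|}{(h+|x-y|)^{d-1}} .
\]
\end{lemma}
\begin{proof}
Write $Dv(x)=h^d\sum_yK(x,y)F(y)$. The map $F\mapsto Dv$ is symmetric, and it is bounded by (a). So $K(x,y)=K(y,x)$ and $|K|\le Ch^{-d}$.

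Suppose $R=|x-y|/4\ge2h$. If $F$ is supported on the edges touching $B_R(y)$, then $\mathcal A_hv=0$ in $B_R(x)$. Lemma \ref{lem:grad} and (a) give $|Dv(x)|\le CR^{-d/2}\|F\|_h$. By duality,
\[
\av{K(x,\cdot)}_{y,R}\le CR^{-d}.
\]
Now $K(x,\cdot)=Dw$, where $w$ vanishes on $\partial\Omega$ and $\mathcal A_hw=0$ except at the endpoints of the edge $x$. A second application of Lemma \ref{lem:grad} gives $|K(x,y)|\le CR^{-d}$. This proves the first estimate.

By linearity, it suffices to prove the second estimate when $F$ is supported on one edge $y$. Join the node $x$ to $\partial\Omega$ along a grid line parallel to $e_1$, in the direction in which $|x_1-y_1|$ increases. Its edges $x'$ satisfy $|x'-y|^2\ge|x-y|^2+|x'-x|^2$. Summing $h|Dv(x')|$ along this line and using the first estimate gives the result, because $d\ge2$.
\end{proof}

\section{Optimal Accuracy of the Standard Stencil}

\subsection{Second Order Error Bounds}

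Put $t(x)=h+\dist(x,\Gamma)$.

\begin{thm}\label{thm:main}
Assume (H1) and (H2), and let $u_h$ solve \eqref{scheme} with the coefficients \eqref{c}. Then, at all nodes and edges respectively,
\begin{align}
|(u_h-U)(x)|&\le Ch^2\big(1+|\log t(x)|\big)\|u\|_*,\label{e0}\\
|D(u_h-U)(x)|&\le Ch^2\big(|\log h|+1/t(x)\big)\|u\|_*.\label{e1}
\end{align}
Here $U=u$ at every node farther than $Lh$ from $\Gamma$. Over all nodes, including those in the layer,
\begin{equation}\label{l1}
h^d\sum_x|u_h(x)-u(x)|\le Ch^2\|u\|_* .
\end{equation}
\end{thm}
\begin{proof}
Normalize $\|u\|_*=1$. Theorem \ref{thm:cons}, \eqref{divcurl} and \eqref{cons} show that
\[
\mathcal A_h(U-u_h)=-\dv F,
\]
and $U-u_h=0$ on $\partial\Omega$. We apply Lemma \ref{lem:green}. The edges outside the layer, where $|F|\le Ch^2$, contribute $O(h^2)$ to \eqref{e0} and $O(h^2|\log h|)$ to \eqref{e1}.

In the layer, $|F|\le Ch$ and $h+|x-y|\ge t(x)/C$. A ball of radius $R\ge h$ contains at most $C(R/h)^{d-1}$ edges of the layer. Thus the edges of the layer with $h+|x-y|$ between $R$ and $2R$ contribute $O(h^2)$ to \eqref{e0} and $O(h^2/R)$ to \eqref{e1}. Summation over dyadic $R$ between $t(x)/C$ and $C$ proves both bounds.

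Finally, $h^d\sum_x|\log t(x)|\le C$, while $|U-u|\le Ch$ on a layer of volume $O(h)$ and $U=u$ elsewhere. This gives \eqref{l1}.
\end{proof}

Inside the layer, the nodal values differ from $u$ by the $O(h)$ term $\chi^h$. Linear extrapolation removes it. For $x\in\Omega^\pm$, choose a nearest interior node $y=y(x)$ among those in the same material with $|\rho(y)|>(L+1)h$. By (H1), $|x-y|\le Ch$. Define the piecewise linear function
\[
\tilde u_h(x)=u_h(y)+\sum_k(x_k-y_k)\,D_ku_h(y+\tfrac h2e_k),
\]
and let $\nabla\tilde u_h$ be its piecewise gradient.

\begin{thm}\label{thm:rec}
Under the hypotheses of Theorem \ref{thm:main}, for every $1\le q<\infty$,
\[
\|u-\tilde u_h\|_{L^q(\Omega)}+h\,\|\nabla u-\nabla\tilde u_h\|_{L^\infty(\Omega)}\le C_qh^2\|u\|_*,
\qquad
\|u-\tilde u_h\|_{L^\infty(\Omega)}\le Ch^2|\log h|\,\|u\|_* .
\]
\end{thm}
\begin{proof}
At $y$ and its neighbors we have $U=u$. By \eqref{e1}, $D_ku_h(y+\frac h2e_k)=\partial_ku(x)+O(h\|u\|_*)$. With \eqref{e0} and Taylor's formula this gives
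\[
|u-\tilde u_h|(x)\le Ch^2\big(1+|\log t(x)|\big)\|u\|_* .
\]
The function $\log t$ is bounded in $L^q(\Omega)$ uniformly in $h$, and it is $O(|\log h|)$.
\end{proof}

\subsection{A Lower Bound for Averaging Rules}

As $\varepsilon\to0$, the interval $I$ shrinks to the interval between $\beta^-$ and $\beta^+$. We show that this limit cannot be attained.

Let $d=2$, and let $\Gamma$ be a smooth closed curve that contains a segment of the line $x_1+x_2=2/3$. We say that coefficients $c$ come from an \emph{averaging rule} if the following conditions hold.
\begin{itemize}
\item[(i)] All values of $c$ lie between $\beta^-$ and $\beta^+$.
\item[(ii)] $c=\beta$ at distance more than $L'h$ from $\Gamma$, for a fixed $L'$.
\item[(iii)] In a fixed neighborhood of the midpoint of the segment, $c$ is invariant under translation by $h(1,-1)$.
\end{itemize}
Condition (iii) holds whenever $c$ is computed, in the same way at each place, from the geometry within a distance $O(h)$. Arithmetic and harmonic means of $\beta$ over edges, faces or cells are examples, and so are the ghost fluid coefficients. The coefficients \eqref{c} satisfy (ii) and (iii).

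\begin{thm}\label{thm:lower}
There are two solutions $u_1,u_2$ satisfying (H2), and a constant $c_0>0$, with the following property. For every averaging rule and all sufficiently small $h$ with $1/h$ not divisible by $3$, the corresponding solutions of \eqref{scheme} satisfy
\[
\max_{i=1,2}\ h^2\sum_x|u_{i,h}(x)-u_i(x)|\ge c_0h .
\]
Here the neighborhood in (iii) is fixed in advance.
\end{thm}
\begin{proof}
Let $s$ and $p$ be orthonormal coordinates normal and tangential to the segment, with origin at its midpoint. Choose $\zeta,\omega\in C_c^\infty(\mathbb R)$ with $\zeta\not\equiv0$ and $\omega=1$ near $0$. Take their supports so small that $\operatorname{supp}\zeta\times\operatorname{supp}\omega$ lies in the neighborhood in (iii) and meets $\Gamma$ only along the segment. The functions
\[
u_1=\big(\zeta(p)-\tfrac12s^2\zeta''(p)\big)\omega(s),\qquad u_2=\beta^{-1}s\,\zeta'(p)\,\omega(s)
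\]
satisfy \eqref{jump} and vanish on $\partial\Omega$. Let $f_i$ be their sources, and put
\[
J_i=\int_\Omega f_iu_i=\int_\Omega\beta|\nabla u_i|^2,\qquad J_{i,h}=(\bar f_i,u_{i,h})_h .
\]
The midpoint rule has error $O(h^2)$ per unit area in uncut cells and $O(h)$ in cut cells. Hence $(\bar f_i,u_i)_h=J_i+O(h^2)$. It therefore suffices to show that $|J_{i,h}-J_i|\ge c_1h$ for one $i$, with a fixed $c_1>0$.

The edges of each direction form rows parallel to the segment. The rectangles of size $\sqrt2h\times h/\sqrt2$ in $(p,s)$, centered at these edges, tile the plane. Let $\langle\cdot\rangle$ denote the mean over such a rectangle. By (iii), $c$ is constant along each row near the midpoint of the segment. Summing over these rows, for both directions, define
\[
M_1=\sum\big(c-\langle\beta\rangle\big),\qquad M_2=\sum\big(1/c-\langle1/\beta\rangle\big).
\]
By (ii), each sum has a bounded number of nonzero terms.

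The fields $\nabla u_1$ and $\beta\nabla u_2$ are smooth. Within a distance $O(h)$ of the segment, each component of each of them has square $\frac12\zeta'(p)^2+O(h)$. Let $\kappa=\|\zeta'\|_{L^2}^2/(2\sqrt2)$, and let $\bar q$ be the face flux of $u_2$. The midpoint rule on the rectangles gives
\[
(cDu_1,Du_1)_h=J_1+\kappa M_1h+O(h^2),\qquad (\bar q/c,\bar q)_h=J_2+\kappa M_2h+O(h^2).
\]
The number $J_{i,h}$ is the maximum of $2(\bar f_i,v)_h-(cDv,Dv)_h$ over all $v$ vanishing on $\partial\Omega$. It is also the minimum of $(F/c,F)_h$ over all $F$ with $-\dv F=\bar f_i$. Taking $v=u_1$ and $F=\bar q$, we obtain
\begin{equation}\label{J}
J_{1,h}-J_1\ge-\kappa M_1h+O(h^2),\qquad J_2-J_{2,h}\ge-\kappa M_2h+O(h^2).
\end{equation}

It remains to bound one of $M_1,M_2$ above by a negative constant. Write $\Delta=\beta^+-\beta^-$ and $c=\beta^-+b\Delta$, so that $0\le b\le1$ by (i). Then
\[
c+\beta^+\beta^-/c=\beta^++\beta^--\Delta^2b(1-b)/c,
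\]
whereas $\beta+\beta^+\beta^-/\beta=\beta^++\beta^-$ everywhere. Consequently
\[
M_1+\beta^+\beta^-M_2=-Z,\qquad Z:=\Delta^2\sum\frac{b(1-b)}c\ \ge\ \frac{\Delta^2}{2\max\beta}\sum\dist(b,\mathbb Z).
\]
For each direction exactly one row of rectangles is cut by the segment. Since $3$ does not divide $1/h$, its fraction in $\Omega^+$ is $\frac13$ or $\frac23$, and this fraction is the same for both directions. Hence $M_1/\Delta-\sum b$ is at distance $\frac13$ from $\mathbb Z$, so that
\[
|M_1|/|\Delta|+\sum\dist(b,\mathbb Z)\ge\tfrac13 .
\]
Thus $|M_1|+Z\ge c_2$ for some $c_2>0$ depending only on $\beta^\pm$. Finally,
\[
\max\{-M_1,\,-\beta^+\beta^-M_2\}=\max\{-M_1,\,M_1+Z\}\ge\tfrac13(|M_1|+Z)\ge c_2/3,
\]
and \eqref{J} completes the proof.
\end{proof}

\noindent{\bf Remark}: The sources $f_1$ and $f_2$ are $C^{1,1}$. So Theorem \ref{thm:lower} also holds when point values of $f$ replace the cell averages, since this changes $u_{i,h}$ by $O(h^2)$. The norm in Theorem \ref{thm:lower} is the one in \eqref{l1}. The two results together show that leaving the range of $\beta$ is necessary for second order, and that leaving it by any positive amount is sufficient.

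\section{An Example}

Let $d=2$, $\beta^-=2$, $\beta^+=1$ and $\varepsilon=1$. The path of Section 3 is
\[
(2,2)\to(3,2)\to(1,2)\to(1,1),
\]
with $\mu_1=\mu_2=1$. We have $S_1=3n_1^2+2n_2^2$, $S_2=n_1^2+2n_2^2$ and $S_3=1$, and the breakpoints are $r_1=-8$, $r_2=-2S_2$ and $r_3=0$. For $|r-r_i|\le1$, $i=1,2,3$, formula \eqref{profile} reads, in turn,
\[
c_1=\frac{2S_1+2\delta_2^2H_1}{S_1-\delta_1^2H_1},\qquad
c_1=\frac{3S_2-4\delta_2^2H_2}{S_2+2\delta_1^2H_2},\qquad
c_2=\frac{2-\delta_1^2H_3}{1+\delta_2^2H_3}.
\]
All other coefficients take the constant values on the path. So for every interface satisfying (H1) and small $h$, the five-point scheme becomes second order after a change confined to $-9h<\rho<h$, with coefficients in $[1,3]$. For $n=e_1$ the first two formulas are weighted harmonic means and the third is a weighted arithmetic mean. Thus \eqref{profile} extends the two classical averages to an arbitrary normal.

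The example is a specialization of the formulas, and we report no computations. In general, the width of the layer in cells is independent of $h$ and of $\Gamma$, but for fixed $\varepsilon$ it can grow in proportion to $\max I/\min I$. The constants in our error bounds also depend on the contrast. We do not know whether both can be made independent of it, or whether the logarithm in Theorem \ref{thm:rec} can be removed.

\end{document}
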